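\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\fM}{\mathfrak M}
\newcommand{\h}{\mathfrak h}
\newcommand{\Kf}{\K_{\rm f}}
\newcommand{\Kp}{\K_{\rm p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\bq}{\mathbf q}

\begin{document}
\title{Cyclic thermodynamic processes\\ at arbitrary coupling}
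\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a periodically driven finite quantum system in contact with reservoirs of free fermions, with no smallness assumption on the coupling. We prove that the observables which are eigenvectors of the evolution over one period span a finite-dimensional algebra, and that this algebra is the only obstruction to convergence to a unique time-periodic state. For the two-level model of Abou Salem and Fr\"ohlich with modulated couplings and unequal temperatures, the entropy production per cycle is strictly positive at every nonzero coupling. Convergence holds in that model if there are at least three reservoirs, or if one contact is interrupted during the cycle. For nondegenerate couplings linear in the fields, we reduce both convergence and strict positivity to necessary and sufficient conditions on matrices.
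\end{abstract}

\section{Introduction}

In quantum statistical mechanics, a heat engine is a small system that is driven periodically while it exchanges energy with infinite reservoirs. To derive Carnot's bound for it, one has to show that the engine settles into a cycle and to determine the sign of the entropy produced in that cycle. Abou Salem and Fr\"ohlich [A-SF] did this for a two-level system coupled to free fermions, by locating the resonances of a Floquet Liouvillean. They assume a small coupling constant, analytic form factors and a Fermi golden rule condition. Our purpose is to remove these three hypotheses, and to identify what can go wrong without them.

To our knowledge, earlier results for models that are not quasi-free all involve a small parameter. This is so for the spectral method ([JP2]; see [BBJPP] for its present state), for the scattering method [FMUe, CMP], and for the polymer expansion of [DRK], which requires less decay of correlations than we do. Strict positivity of entropy production, posed as a challenge in [Ru], is known at weak coupling under an algebraic criterion [AS] or for a dense set of interactions [JP4]. It is also known for independent electrons [Ne]. For bosonic reservoirs, M\o ller [Mo] studies the standard Liouvillean at arbitrary coupling and raises the problem of return to equilibrium in that regime.

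We work with the incoming and outgoing fields, which exist at any coupling. The observables commuting with either family form one and the same finite-dimensional algebra. Convergence then follows from a contraction argument in the manner of Doeblin, in which the Connes--St\o rmer theorem [CS] supplies the required uniformity. If no entropy is produced, the asymptotic state is thermal for both families of fields, and this forces a symmetry that one can exclude by algebra. Asymptotic fields are a standard tool (see [BR, FMUe]), the gluing of one-particle spaces is due to Jak\v si\'c and Pillet [JP1], and our averaging over unitaries is modeled on Dixmier's.

Section 2 fixes the general notions and summarizes the results. Section 3 describes the model. In section 4 we analyze the asymptotic fields. Convergence is proved in section 5, and entropy production is treated in section 6. An estimate on the free Fermi gas is deferred to Appendix A.

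\section{General considerations}

Let $\cO$ be the $C^*$-algebra of observables, and let $\alpha^t$ be the Heisenberg evolution from time $0$ to time $t$ under a Hamiltonian of period $\tau$. Then $\alpha^{\tau+t}=\alpha^\tau\circ\alpha^t$. We write $\alpha_k:=\alpha^{k\tau}$ for $k\in\mathbf Z$. The reference state is $\omega$, and $\N_\omega$ is the set of $\omega$-normal states.

A state $\eta$ \emph{converges to a time-periodic state} if the weak-$*$ limit $\eta^+=\lim_{k\to\infty}\eta\circ\alpha_k$ exists. In that case $\eta\circ\alpha^{k\tau+t}\to\eta^+\circ\alpha^t$, which is $\tau$-periodic in $t$. Memory of the initial state is kept by the algebra of \emph{bound observables},
\[
\cO_b:=\operatorname{span}\{X\in\cO:\ \alpha_1(X)=zX\text{ for some }z\in\mathbf C\}.
\]

Let $\Ent(\cdot|\cdot)\ge0$ be Araki's relative entropy, let $\delta_\omega$ generate the modular group of $\omega$, and let $gV(t)$ be the interaction. The entropy balance equation [JP3, A-SF] reads
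\begin{equation}\label{balance}
\Ent(\omega\circ\alpha^t|\omega)=g\int_0^t\omega\circ\alpha^r\big(\delta_\omega(V(r))\big)\,dr .
\end{equation}
We shall see that $\nu:=\lim_N N^{-1}\sum_{k<N}\omega\circ\alpha_k$ always exists. The \emph{entropy production per cycle} is therefore well defined:
\[
\Delta\Ent:=\lim_{k\to\infty}\frac1k\Ent(\omega\circ\alpha_k|\omega)
=g\int_0^\tau\nu\circ\alpha^t\big(\delta_\omega(V(t))\big)\,dt=-\sum_j\beta_j\Delta Q_j .
\]
Here $\Delta Q_j$ is the heat drawn per cycle from the reservoir at inverse temperature $\beta_j$. When $\omega$ converges, this is the quantity studied in [A-SF]. For an engine with $\beta_1<\beta_2$ that delivers work $\Delta Q_1+\Delta Q_2>0$, the inequality $\Delta\Ent>0$ says that the efficiency is strictly less than $1-\beta_1/\beta_2$.

Besides standard facts on operator algebras [BR], we use two theorems.
\begin{itemize}
\item[(CS)] In a factor of type III$_1$ with separable predual, the unitary orbit of any normal state is norm dense in the set of normal states [CS].
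\item[(R)] Put $\hat\chi(t)=\int\chi(u)e^{itu}du$. Let $y$ be a bounded measurable function with $\int\hat\chi\, y=0$ for all $\chi\in C_c^\infty(u_0,\infty)$. If $y$ vanishes on an interval, then $y=0$ a.e. This is the boundary uniqueness theorem for bounded analytic functions [Rud, chapter 17], applied to $e^{iu_0t}y(t)$.
\end{itemize}

\bigskip
\noindent{\bf Summary of main results}

\medskip
For any finite system, any polynomial interaction with mildly regular form factors, and any $g$, the algebra $\cO_b$ is finite-dimensional and determines the long-time behavior. All normal states converge to the same time-periodic state if and only if $\cO_b=\mathbf C$ (Theorem \ref{main}). For the model of [A-SF], Theorems \ref{convI} and \ref{epI} give convergence and $\Delta\Ent>0$ for every $g\ne0$ when the couplings are modulated. They also cover general form factors at weak coupling, without analyticity. The remarks after these theorems show that their restrictions on the number of reservoirs and on the time dependence cannot simply be dropped. For nondegenerate linear couplings, Theorems \ref{convII} and \ref{epII} give complete criteria, which involve neither $g$ nor the form factors.

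The method is qualitative. In contrast to [A-SF], we obtain neither a rate of convergence nor an expansion in $g$.

\section{The Model}

\subsection{The small system}
The small system $\Sigma$ has the algebra $\cO^\Sigma=M_d(\mathbf C)$ and a Hamiltonian $H^\Sigma(t)$. Its propagator from time $0$ is $U(t)$.

\subsection{The reservoirs}
For $j=1,\dots,n$, the algebra $\cO^{\R_j}$ is the CAR algebra over $\h_j=L^2(\mathbf R^+,du;\B_j)$. Here $\B_j$ is a separable Hilbert space with a conjugation, and the density of states is absorbed in the wave functions. We put $\varphi_j(f)=b_j(f)+b_j^*(f)$. The free dynamics is $\theta^t(\varphi_j(f))=\varphi_j(e^{itu}f)$, and $\theta_k:=\theta^{k\tau}$. The state $\omega^{\R_j}$ is the gauge-invariant quasi-free state with density $\rho_j(u)=(1+e^{\beta_j(u-\mu_j)})^{-1}$, where $0<\beta_j<\infty$ and $\mu_j\in\mathbf R$.

For $f\in\h_j$, let $\tilde f(u)=f(u)$ if $u>0$ and $\tilde f(u)=\overline{f(-u)}$ if $u<0$. Set
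\[
\check f(x)=(4\pi)^{-1/2}\int e^{-iux}\tilde f(u)\,du .
\]
The map $f\mapsto\check f$ is a real-linear isometry onto the real elements of $L^2(\mathbf R,dx;\B_j)$. It turns $e^{itu}$ into the translation $\check f\mapsto\check f(\cdot-t)$.

\subsection{The coupled system}
Let $\cO=\cO^\Sigma\otimes\cO^{\R_1}\otimes\cdots\otimes\cO^{\R_n}$ and $\omega=\tr\otimes\,\omega^{\R_1}\otimes\cdots\otimes\omega^{\R_n}$, with $\tr$ the normalized trace. We let $\theta^t$ act trivially on $\cO^\Sigma$. For $g\in\mathbf R$, the dynamics is
\begin{equation}\label{dyn}
\alpha^t(Y)=W_t^*\theta^t(Y)W_t,\qquad i\partial_tW_t=H(t)W_t,\qquad H(t)=H^\Sigma(t)+g\theta^t(V(t)),
\end{equation}
with $W_0=1$. Assumptions (A1) and (A2) below are in force throughout. Assumption (A3) is added whenever entropy production is discussed, so that (\ref{balance}) makes sense.
\begin{itemize}
\item[(A1)] \emph{Periodicity.} $V(t)=V(t)^*$ is a finite sum of terms $Q(t)\otimes\varphi_{j_1}(f_1(t))\cdots\varphi_{j_m}(f_m(t))$. The matrices $H^\Sigma(t)$, $Q(t)$ and the form factors $f_i(t)$ are norm continuous and $\tau$-periodic.
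\item[(A2)] \emph{Regularity.} For some $\gamma>0$, each $\tilde f_i(t)$ is bounded in the Sobolev space $H^{1+\gamma}(\mathbf R)$, uniformly in $t$.
\item[(A3)] \emph{Finite fluxes.} Each $uf_i(t)$ is a continuous function of $t$ with values in $L^2$.
\end{itemize}

\noindent{\bf Model I} is the model of [A-SF]. Here $d=2$, $H^\Sigma=\omega_0\sigma_3$, $\sigma_\pm=\frac12(\sigma_1\pm i\sigma_2)$, and
\[
V(t)=\sum_{j=1}^n\big\{\sigma_-\otimes b_j^*(f_j(t))+\sigma_+\otimes b_j(f_j(t))\big\}.
\]
Since $2b_j^*(f)=\varphi_j(f)-i\varphi_j(if)$, assumption (A2) means that $f_j(t)$, extended by zero to $u<0$, is bounded in $H^{1+\gamma}$. This follows from the analyticity assumed in [A-SF] provided that the form factors vanish at $u=0$, as those in the examples given there do. We shall use one or the other of two conditions.
\begin{itemize}
\item[(M)] \emph{Modulated couplings.} For every $j$, $f_j(t)=\lambda_j(t)f_j$, where $\lambda_j\not\equiv0$ is a continuous $\tau$-periodic complex function, and $f_j(u)\ne0$ for all $u$ greater than some $u_0>0$.
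\item[(G$_j$)] \emph{Golden rule.} For some $m\in\mathbf Z$, the function $\int_0^\tau e^{-2\pi imt/\tau}f_j(t)\,dt$ is nonzero at the point $u=2\omega_0-2\pi m/\tau>0$.
\end{itemize}

\noindent{\bf Model II} is the driven spin-fermion model. Here $d$ and $H^\Sigma(t)$ are arbitrary, and
\[
V(t)=\sum_aQ_a(t)\otimes\varphi_{j(a)}(f_a),\qquad Q_a(t)=Q_a(t)^* .
\]
We require nondegeneracy: for each $j$ and each $u\ge0$, the vectors $f_a(u)\in\B_j$ with $j(a)=j$ are linearly independent. With one term per reservoir, this says that $f_a$ has no zeros. We write $\beta_a:=\beta_{j(a)}$ and $\tilde Q_a(t):=U(t)^*Q_a(t)U(t)$.

\subsection{Klein factors}
A standard Klein transformation makes all the fields anticommute and the interaction even. Regard $\K=\bigoplus_j\h_j$ as a real Hilbert space, with $(h,k)=\operatorname{Re}\langle h,k\rangle$. Let $\R$ be the CAR algebra over $\bigoplus_j\h_j$, and put $\psi(h)=c(h)+c^*(h)$, so that $\{\psi(h),\psi(k)\}=2(h,k)$. Let $\cS$ be the full matrix algebra generated by $\cO^\Sigma$ and by anticommuting selfadjoint unitaries $\kappa_1,\dots,\kappa_{2n}$ that commute with $\cO^\Sigma$. Let $\A$ be generated by $\cS$ and $\R$, where $\psi(h)$ commutes with $\cO^\Sigma$ and anticommutes with each $\kappa_j$. The algebra $\A$ has a unique tracial state $\tr$. Its grading $\Theta$ changes the sign of all $\kappa_j$ and $\psi(h)$.

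Let $G\ni\Theta$ be the finite group generated by $2n$ automorphisms, of which the $j$-th changes the sign of $\kappa_j$ and, if $j\le n$, of the $\psi(h)$ with $h\in\h_j$. The assignment
\[
\varphi_j(f)\mapsto i\kappa_j\psi(f)
\]
identifies $\cO$ with the fixed-point algebra $\A^G$. The dynamics $\theta^t$ extends to $\A$, acting trivially on $\cS$, and then so does (\ref{dyn}). Both commute with $G$. We extend states from $\cO$ to $\A$ by averaging over $G$, which preserves normality and relative entropies. In particular $\omega=\omega_\R\circ\tr_\cS$. Here $\tr_\cS:\A\to\R$ is the trace-preserving conditional expectation, and $\omega_\R$ is the quasi-free state with density $\bigoplus_j\rho_j$.

Put $\varsigma^s(\psi(h))=\psi(e^{is\beta_j(u-\mu_j)}h)$ for $h\in\h_j$, and let $\M\supset\R$ be the von Neumann algebra generated in the GNS representation of $\omega_\R$. The state $\omega_\R$ is faithful on $\M$, and
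\begin{equation}\label{kms}
\omega_\R(BB')=\omega_\R(B'\varsigma^i(B))\qquad\text{for entire }B\in\R\text{ and }B'\in\M .
\end{equation}
In the Araki--Wyss representation [ArWy], the generators of $\varsigma$ and $\theta$ have absolutely continuous spectrum $\mathbf R$ on the complement of the cyclic vector. Hence $\omega_\R$ has trivial centralizer, and $\M$ is a factor of type III$_1$ [Co]. Moreover $\theta^t(B)\to\omega_\R(B)1$ weakly as $|t|\to\infty$.

\section{Asymptotic fields and bound observables}

For a closed subspace $L\subset\K$, let $\R(L)$ be generated by $\psi(L)$, and let $\A(L)$ be generated by $\cS$ and $\R(L)$. We denote by $\K^{>r}$ and $\K^{<r}$ the subspaces of those $h$ for which $\check h$ is supported in $x\ge r$ and in $x\le r$, respectively. Let $\fM$ be the weak closure of $\A$ in the tracial representation, with $\|X\|_2^2=\tr(X^*X)$.

For a unit vector $h$, the automorphism $r_h(Y)=\psi(h)\Theta(Y)\psi(h)$ fixes exactly the elements that graded-commute with $\psi(h)$. If $e_1,\dots,e_m$ is an orthonormal basis of $L$, we put
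\begin{equation}\label{TL}
T_L(Y):=\prod_{i=1}^m\frac{1+r_{e_i}}2\,(Y)=2^{-m}\sum_v v\,\Theta^{\deg v}(Y)\,v^*,
\end{equation}
where $v$ runs over the ordered monomials in $\psi(e_1),\dots,\psi(e_m)$. This is the trace-preserving conditional expectation of $\A$ onto $\A(L^\perp)$. For infinite-dimensional $L$, we define $T_L$ as the limit along finite-dimensional subspaces. The limit exists in norm on $\A$ and in $\|\cdot\|_2$ on $\fM$.

\begin{lemma}\label{cut}
{\rm(a)} The norm limits $\Gamma_\pm(B)=\lim_{t\to\pm\infty}W_t^*BW_t$ exist for $B\in\R$. They are $*$-morphisms that commute with $\Theta$ and satisfy $\alpha_k\Gamma_\pm=\Gamma_\pm\theta_k$. As $r\to\infty$, the norms of $\Gamma_--\id$ on $\R(\K^{>r})$ and of $\Gamma_+-\id$ on $\R(\K^{<-r})$ tend to zero.

{\rm(b)} For each $\eps>0$ there is an orthogonal decomposition $\K=\Kp\oplus\K_0\oplus\Kf$, with $\Kp\subset\K^{<0}$, $\Kf\subset\K^{>0}$ and $\K_0$ of finite even dimension, such that
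\begin{equation}\label{near}
\|(\Gamma_--\id)|_{\R(\Kf)}\|\le2\eps,\qquad \|(\Gamma_+-\id)|_{\R(\Kp)}\|\le2\eps .
\end{equation}
Let $\mathcal U_\eps$ be the union of the unit balls of $\A(\K_0\oplus L)$ over finite-dimensional $L\subset\Kf$. If $Y\in\A$ and $\|Y\|\le1$, then for all large $k$ the element $\alpha_k(Y)$ is within $3\eps$ of an element of $\mathcal U_\eps$, which is even if $Y$ is. The same holds for $\alpha_{-k}(Y)$ with $\Kp$ in place of $\Kf$.
\end{lemma}

\begin{proof}
Write $F(t)=e^{itu}f(t)$ for the finitely many form factors, and $\Pi_L$ for the projection onto $L$. Replacing each $F(t)$ in $H(t)$ by its component in $L^\perp$ gives an element of $\A(L^\perp)$. Hence
\begin{equation}\label{leak}
\|H(t)-T_LH(t)\|\le C|g|\sum_F\|\Pi_LF(t)\| .
\end{equation}
By (A2), $\|\Pi_{\K^{>r}}F(t)\|\le C(1+r-t)^{-1-\gamma}$ for $t\le r$, and symmetrically for $\K^{<r}$ and $t\ge r$. If $\check h$ has compact support, (\ref{leak}) with $L=\mathbf Rh$ shows that $\|[H(t),\psi(h)]\|$ is integrable. The limits therefore exist for such fields, and by density on $\R$. The intertwining relation follows from $\theta_k(W_t)=W_{t+k\tau}W_{k\tau}^*$.

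Let $W^L_t$ be the propagator generated by $T_LH(t)$. It is an even unitary in $\A(L^\perp)$, so it commutes with $\R(L)$. By Duhamel's formula, $\|W_t-W_t^L\|\le\eps_\pm(L)$ for $\pm t\ge0$, where $\eps_\pm(L)$ is the integral of the right side of (\ref{leak}) over $\pm t\ge0$. Thus
\begin{equation}\label{duh}
\|(\Gamma_\pm-\id)|_{\R(L)}\|\le2\eps_\pm(L).
\end{equation}
Since $\eps_-(\K^{>r})$ and $\eps_+(\K^{<-r})$ tend to zero, (a) follows.

By dominated convergence, there are subspaces $\Kf\subset\K^{>0}$ and $\Kp\subset\K^{<0}$ of finite even codimension with $\eps_-(\Kf)\le\eps$ and $\eps_+(\Kp)\le\eps$. This gives (\ref{near}). Finally $\|\theta_kY-T_{\Kp}\theta_kY\|\to0$ as $k\to\infty$. So $\alpha_k(Y)$ is within $2\eps+o(1)$ of
\[
(W_{k\tau}^{\Kp})^*\,T_{\Kp}(\theta_kY)\,W_{k\tau}^{\Kp}\in\A(\K_0\oplus\Kf).
\]
Apply $T_{\Kf\ominus L}$ to this element, with $L$ large enough. Negative times are treated in the same way.
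\end{proof}

We call $\psi^-(h):=\Gamma_-(\psi(h))$ the incoming fields and $\psi^+(h):=\Gamma_+(\psi(h))$ the outgoing fields. Together they generate a $C^*$-algebra $\C\subset\A$.

Define $T_L^\pm$ by (\ref{TL}) with $\psi^\pm$ in place of $\psi$, taking $\|\cdot\|_2$-limits if $\dim L=\infty$. Then $T_L^\pm$ is the trace-preserving conditional expectation of $\fM$ onto the graded commutant of $\psi^\pm(L)$, and $\alpha_kT_L^\pm=T^\pm_{e^{ik\tau u}L}\alpha_k$. By (\ref{TL}) and (\ref{duh}), $\|T^\pm_L-T_L\|\le4\eps_\pm(L)$, as maps on $\fM$ with its operator norm. In particular,
\begin{equation}\label{TT}
\|T_L^--T_L\|\le4\eps\quad(L\subset\Kf),\qquad \|T_L^+-T_L\|\le4\eps\quad(L\subset\Kp).
\end{equation}
Let $\A_b$ be the span of the eigenvectors of $\alpha_1$ in $\A$, so that $\cO_b=\A_b^G$.

\begin{proposition}\label{bound}
The algebra $\A_b$ is finite-dimensional. It is the graded commutant in $\fM$ of the incoming fields, and also that of the outgoing fields.
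\end{proposition}

\begin{proof}
Call the two commutants $\fM_-$ and $\fM_+$. They are invariant under $\alpha_k$. If $X\in\fM_-\cap\fM_+$ and $\|X\|\le1$, then (\ref{TT}) gives $\|X-T_{\Kf}T_{\Kp}X\|\le8\eps$, and $T_{\Kf}T_{\Kp}X\in\A(\K_0)$. So $\fM_-\cap\fM_+$ lies in $\A$ and has a totally bounded unit ball. It is therefore finite-dimensional, and is spanned by eigenvectors of $\alpha_1$.

For any $X\in\fM$, we have $\|X-T_{\K^{>r}}X\|_2\to0$ as $r\to\infty$, and hence the same with $T^-$. By covariance, for each fixed $r$,
\begin{equation}\label{escape}
\|\alpha_{-k}X-T^-_{\K^{>r}}\alpha_{-k}X\|_2\to0\qquad(k\to\infty).
\end{equation}
Suppose that $X$ is recurrent, meaning that $\|\alpha_{-k_i}X-X\|_2\to0$ along some sequence $k_i\to\infty$. Then (\ref{escape}) gives $X=T^-_{\K^{>r}}X$ for all $r$, so $X\in\fM_-$. Since $\alpha_k$ is isometric, also $\alpha_{k_i}X\to X$, and in the same way $X\in\fM_+$. This applies to every eigenvector, so $\A_b=\fM_-\cap\fM_+$.

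Now let $X\in\fM_+$ with $\|X\|\le1$. By (\ref{escape}) with $r=0$ and by (\ref{TT}), the $\|\cdot\|_2$-distance of $\alpha_{-k}X$ from the unit ball of $\A(\K_0)$ is at most $8\eps+o(1)$. As $\eps$ is arbitrary, the orbit $\{\alpha_{-k}X\}_{k\ge0}$ is precompact in $\|\cdot\|_2$. A precompact orbit of an isometry is recurrent, so $X\in\A_b$. The argument for $\fM_-$ is symmetric.
\end{proof}

Let $P:=T^-_\K$, the trace-preserving conditional expectation onto $\A_b$. Let $\A_{\rm in}\subset\A$ be the closed span of the products $b\,\Gamma_-(B)$ with $b\in\A_b$ and $B\in\R$. It is a $C^*$-algebra. The next result gives convergence in \emph{norm}, which will allow us to leave the tracial representation.

\begin{proposition}\label{dix}
{\rm(a)} For $Y\in\A$, $\|T_L^-Y-PY\|$ decreases to $0$ along the net of finite-dimensional subspaces $L\subset\K$.

{\rm(b)} For each $\eps>0$ there is a finite-dimensional subspace $L_1$ such that $\operatorname{dist}(T^-_{L_1}Y,\A_{\rm in})\le9\eps$ for all $Y\in\mathcal U_\eps$.
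\end{proposition}

\begin{proof}
(a) We may assume $PY=0$ and $\|Y\|\le1$. Monotonicity follows from $T^-_{L'}=T^-_{L'}T^-_L$ for $L\subset L'$. Fix $\eps$, and let $c$ be such that $\|\cdot\|\le c\|\cdot\|_2$ on $\A(\K_0)$. Choose a finite-dimensional $L_0$ with $\|T^-_{L_0}Y\|_2<\eps/c$.

As $k\to\infty$, the translate by $e^{ik\tau u}$ of an orthonormal basis of $L_0$ is within $o(1)$ of an orthonormal family in $\Kf$, because $\Kf$ has finite codimension in $\K^{>0}$. So for large $k$ there is a finite-dimensional $L\subset\Kf$ such that $Z:=T_L^-\alpha_kY$ satisfies $\|Z\|_2\le\eps/c$. By Lemma \ref{cut} we may enlarge $L$ so that $\alpha_kY$ is within $3\eps$ of $\A(\K_0\oplus L)$. Then (\ref{TT}) puts $Z$ within $7\eps$ of $\A(\K_0)$. Hence
\[
\|Z\|\le\|Z-T_{\K_0^\perp}Z\|+c\|Z\|_2\le15\eps .
\]
Since $\|Z\|=\|T^-_{e^{-ik\tau u}L}Y\|$, this proves (a).

(b) Let $m_1,\dots,m_N$ be a $\tr$-orthonormal basis of $\A(\K_0)$ consisting of unitaries. By (a), there are finite-dimensional $L_1\subset\Kp\oplus\K_0$ and $L_2\subset\Kf$ with
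\begin{equation}\label{basis}
\|T^-_{L_1\oplus L_2}m_i-Pm_i\|\le\eps/2N\qquad(i=1,\dots,N).
\end{equation}
Given $Y\in\mathcal U_\eps$, enlarge $L_2$ so that $Y\in\A(\K_0\oplus L_2)$. This preserves (\ref{basis}) and leaves $L_1$ unchanged. Choose $L_3\subset\Kf\cap L_2^\perp\cap\K^{>r}$ with $\dim L_3=\dim L_2$, where $r$ is so large that $\|(\Gamma_--\id)|_{\R(L_3)}\|\le\eps/2N$.

For orthonormal bases $(e_i)$ of $L_2$ and $(e_i')$ of $L_3$, the even unitary
\[
w=\prod_i2^{-1/2}\big(1+\psi(e_i')\psi(e_i)\big)
\]
commutes with $\A(\K_0)$ and satisfies $w\psi(e_i)w^*=\psi(e_i')$. Thus $Y':=wYw^*=\sum_im_iB_i$ with $B_i\in\R(L_3)$. Each $B_i$ is the conditional expectation of $m_i^*Y'$ onto $\R(L_3)$, so $\|B_i\|\le1$.

Put $v=\Gamma_-(w)$. By (\ref{near}), $\|vYv^*-Y'\|\le4\eps$. Since $T_{L_2}Y'=Y'$, (\ref{TT}) gives $\|Y'-T^-_{L_2}Y'\|\le4\eps$. As $L_1\perp L_2\oplus L_3$, we have $v(T^-_{L_1}Y)v^*=T^-_{L_1}(vYv^*)$. Therefore
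\[
\|v(T^-_{L_1}Y)v^*-T^-_{L_1\oplus L_2}Y'\|\le8\eps .
\]
Replace $B_i$ by $\Gamma_-(B_i)$ in $Y'$. These factors can be pulled out of $T^-_{L_1\oplus L_2}$, and (\ref{basis}) shows that $T^-_{L_1\oplus L_2}Y'$ is within $\eps$ of $\sum_iP(m_i)\Gamma_-(B_i)\in\A_{\rm in}$. Since $v\in\A_{\rm in}$, the claim follows.
\end{proof}

\section{Convergence to time-periodic states}

An \emph{incoming expectation} is a unital completely positive map $E:\A\to\M$ with $E\Theta=\Theta E$ and $E\Gamma_-=\id$. \emph{Outgoing expectations} are defined with $\Gamma_+$. Since $E$ is multiplicative on $\Gamma_\pm(\R)$, that algebra lies in its multiplicative domain:
\begin{equation}\label{bimod}
E\big(\Gamma_\pm(B)\,Y\,\Gamma_\pm(B')\big)=B\,E(Y)\,B' .
\end{equation}
It follows that $E$ is scalar on $\A_b$. Indeed, if $b\in\A_b$ is even, then $E(b)$ is central. If $b$ is odd, then $E(b)$ anticommutes with all odd elements of $\M$, including its own adjoint, and so vanishes.

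Let $\E_-$ and $\E_+$ be the sets of states $\omega_\R\circ E$ with $E$ incoming and outgoing, respectively. They are convex and weak-$*$ compact. They are also invariant under $\alpha_k$, since we may replace $E$ by $\theta_{-k}E\alpha_k$.

\begin{lemma}\label{limits}
If $\eta$ is an even $\omega$-normal state on $\A$, then every limit point of $\eta\circ\alpha_k$ as $k\to\pm\infty$ belongs to $\E_\mp$.
\end{lemma}

\begin{proof}
An even normal state is a norm limit of convex combinations of states $\omega(a^*\cdot a)$ with $a\in\A$ homogeneous. We can take $a$ even, because $\omega$ is invariant under conjugation by $\kappa_1$. So it suffices to treat $\eta=\omega(a^*\cdot a)$ with $a$ even. The maps
\[
E_k(Y)=\theta_{-k}\tr_\cS\big(a^*\alpha_k(Y)a\big)
\]
are completely positive and uniformly bounded, commute with $\Theta$, and satisfy $\omega_\R\circ E_k=\eta\circ\alpha_k$. As $k\to\infty$, we have $\alpha_k\Gamma_-(B)=\theta_k(B)+o(1)$, and $\theta_k(B)$ asymptotically commutes with $a$. Hence
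\[
E_k\Gamma_-(B)=\theta_{-k}\big(\tr_\cS(a^*a)\big)B+o(1)\to B\quad\text{weakly}.
\]
Every pointwise weak limit point of $(E_k)$ is thus an incoming expectation. The other sign is symmetric.
\end{proof}

\begin{proposition}\label{unique}
Two states of $\E_-$ that agree on $\A_b$ are equal.
\end{proposition}

\begin{proof}
Let $\mathcal D$ be the set of differences $D=E_1-E_2$ of incoming expectations that agree on $\A_b$, and let $\delta=\sup_{D\in\mathcal D}\|\omega_\R\circ D\|\le2$. Since expectations are scalar on $\A_b$, it suffices to show that $\delta=0$. By (\ref{bimod}), each $D\in\mathcal D$ vanishes on $\A_{\rm in}$. The set $\mathcal D$ is invariant under $D\mapsto D_k:=\theta_kD\alpha_{-k}$.

For a unitary $v\in\R$, (\ref{bimod}) gives $\|\omega_\R(v^*D(\cdot)v)\|=\|\omega_\R\circ D\|$. The unitaries of $\R$ are strongly dense in those of $\M$. By (CS), therefore,
\begin{equation}\label{allstates}
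\|\phi\circ D\|\le\delta\qquad\text{for all $D\in\mathcal D$ and all normal states $\phi$ on $\M$}.
\end{equation}

Fix $\eps>0$ and take $L_1$ from Proposition \ref{dix}(b). Let $\phi_0$ be the average of the states $\omega_\R(v\cdot v^*)$ over the monomials $v$ occurring in (\ref{TL}) for $L=L_1$. For even $Y'\in\mathcal U_\eps$ and $D\in\mathcal D$,
\[
|\phi_0(D(Y'))|=|\omega_\R(D(T^-_{L_1}Y'))|\le18\eps .
\]
Since $\omega_\R$ is faithful, the normal states dominated by a multiple of $\omega_\R$ are norm dense. So we can write
\[
\omega_\R=p\,\phi_1+(1-p)\phi_2,\qquad 0<p<1,\qquad\|\phi_1-\phi_0\|\le\eps,
\]
with normal states $\phi_1$ and $\phi_2$ that do not depend on $D$.

Let $Y\in\A$ be even with $\|Y\|\le1$. For large $k$, $\alpha_kY$ is within $3\eps$ of an even element of $\mathcal U_\eps$. Hence $|\phi_1(D_k(\alpha_kY))|\le2\eps+6\eps+18\eps$. Applying (\ref{allstates}) to $\phi_2$, we get
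\[
|\omega_\R(D(Y))|=|\omega_\R(D_k(\alpha_kY))|\le26p\eps+(1-p)\delta .
\]
The functional $\omega_\R\circ D$ vanishes on odd elements. Taking suprema over $Y$ and $D$ gives $\delta\le26p\eps+(1-p)\delta$, that is, $\delta\le26\eps$.
\end{proof}

\begin{theorem}[Convergence at arbitrary coupling]\label{main}
Suppose {\rm(A1)} and {\rm(A2)} hold, and let $g\in\mathbf R$. Then $\cO_b$ is finite-dimensional. For each $\eta\in\N_\omega$ there is a state $\eta^+$ on $\cO$, depending only on $\eta|_{\cO_b}$, such that
\[
\lim_{k\to\infty}\big[\eta(\alpha^{k\tau+t}(Y))-\eta^+(\alpha^{k\tau+t}(Y))\big]=0\qquad(Y\in\cO,\ t\in\mathbf R).
\]
The sequence $\eta^+\circ\alpha_k$ is a finite linear combination of the sequences $z^k$, where $z$ runs over the eigenvalues of $\alpha_1$ on $\cO_b$. All normal states converge to one and the same time-periodic state if and only if $\cO_b=\mathbf C$.
\end{theorem}

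\begin{proof}
The first claim is contained in Proposition \ref{bound}. Extend $\eta$ to a $G$-invariant state on $\A$, and choose $k_i\to\infty$ with $\alpha_{k_i}\to\id$ on $\A_b$. Let $\eta^+$ be a limit point of $\eta\circ\alpha_{k_i}$. It is $G$-invariant, lies in $\E_-$, and agrees with $\eta$ on $\A_b$. Any joint limit point of $(\eta\circ\alpha_k,\eta^+\circ\alpha_k)$ is a pair of states in $\E_-$ that agree on $\A_b$. By Proposition \ref{unique} they are equal. Evaluating on $\alpha^t(Y)$ gives the stated limit.

By the same proposition, restriction to $\cO_b$ is injective on the $G$-invariant states of $\E_-$. Its inverse is affine and maps $(\eta\circ\alpha_k)|_{\cO_b}$ to $\eta^+\circ\alpha_k$. This gives the dependence on $\eta$ and on $k$, and also the convergence when $\cO_b=\mathbf C$. If instead $X$ is a nonscalar eigenvector, then $\eta(\alpha_kX)=z^k\eta(X)$, and $\eta(X)$ depends on $\eta$.
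\end{proof}

We now compute $\cO_b$ in the two models. We use repeatedly that every $X\in\cO_b$ commutes with $\C$, and that $X_t:=W_tXW_t^*\in\cO$ solves $\partial_tX_t=-i[H(t),X_t]$.

In Model I, put $\mathbf d_j(t)=\alpha^t(\sigma_-\kappa_j)$ and $c^\pm(h)=\Gamma_\pm(c(h))$. Since $b_j^*(f)=i\kappa_jc^*(f)$, the anticommutation relations give
\begin{equation}\label{eom}
\partial_t\,W_t^*c(h)W_t=-g\,\langle h,e^{itu}f_j(t)\rangle\,\mathbf d_j(t)\qquad(h\in\h_j).
\end{equation}
As $g\to0$, $\mathbf d_j(t)\to e^{-2i\omega_0t}\sigma_-\kappa_j$. Under (G$_j$), Poisson summation gives an $h\in C_c^\infty((0,\infty);\B_j)$ with $\int\langle h,e^{it(u-2\omega_0)}f_j(t)\rangle dt=-1$. The integrand is integrable by (A2), so dominated convergence yields
\begin{equation}\label{weak}
\lim_{g\to0}g^{-1}\big(c^+(h)-c^-(h)\big)=\sigma_-\kappa_j .
\end{equation}
Under (M), put $\bq_j(t)=\lambda_j(t)\mathbf d_j(t)$. For $\chi\in C_c^\infty(u_0,\infty)$, let $h_{j,\chi}(u)=\overline{\chi(u)}f_j(u)/\|f_j(u)\|^2$. Then
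\begin{equation}\label{io}
c^+(h_{j,\chi})-c^-(h_{j,\chi})=-g\int\hat\chi(t)\,\bq_j(t)\,dt .
\end{equation}

\begin{lemma}\label{hardy}
Assume {\rm(M)} and $g\ne0$.

{\rm(a)} If $\bq_j(t)\in\C$ for all $t$ in some interval, then $\bq_j(t)\in\C$ for all $t$.

{\rm(b)} For $j\ne l$ and all $t$, the element $\overline{\lambda_j(t)}\lambda_l(t)\,\alpha^t(\sigma_3\kappa_j\kappa_l)$ lies in the closed span of the anticommutators $\{c^-(h)^*,c^+(k)\}$ with $h\in\h_j$ and $k\in\h_l$.
\end{lemma}

\begin{proof}
(a) If a bounded functional $\ell$ annihilates $\C$, then (\ref{io}) and (R) give $\ell(\bq_j(t))\equiv0$. Apply the Hahn--Banach theorem.

(b) The operators $W_t^*c(h)^*W_t$ and $\bq_l(t)$ anticommute. Integrating (\ref{eom}) from $-\infty$ to $t$ and using (\ref{io}), we obtain
\[
\{c^-(h_{j,\chi'})^*,c^+(h_{l,\chi})\}=-g^2\iint_{s\le t}\overline{\hat\chi'(s)}\,\hat\chi(t)\,\{\bq_j(s)^*,\bq_l(t)\}\,ds\,dt .
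\]
Let $\ell$ annihilate the left sides, and put $y(s,t)=1_{s\le t}\,\ell(\{\bq_j(s)^*,\bq_l(t)\})$. The distribution $\iint e^{i(ut-vs)}y(s,t)\,ds\,dt$ then vanishes on the quadrant $u,v>u_0$.

Take $w=\hat\zeta$ with $\zeta\in C_c^\infty(-a,a)$, and set $y_w(r)=\int w(t)y(t-r,t)\,dt$. This function is bounded, and $\int\hat\chi\,y_w=0$ for $\chi\in C_c^\infty(u_0+a,\infty)$. It vanishes for $r<0$, hence a.e.\ by (R). As it is continuous on $r\ge0$, we get $y_w(0)=0$. Since $\zeta$ and $a$ are arbitrary, $y(t,t)=0$ for all $t$. It remains to note that $\{\sigma_+\kappa_j,\sigma_-\kappa_l\}=\sigma_3\kappa_j\kappa_l$.
\end{proof}

\begin{theorem}\label{convI}
In Model I, all normal states converge to one and the same time-periodic state in each of the following cases.
\begin{itemize}
\item[(i)] {\rm(M)} holds, $g\ne0$ is arbitrary, and either $n\ge3$ or some $\lambda_j$ vanishes on an interval.
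\item[(ii)] {\rm(G$_j$)} holds for some $j$, and $g\ne0$ is sufficiently small.
\end{itemize}
\end{theorem}

\begin{proof}
(i) We claim that $\alpha^t(\sigma_3)\in\C$ for every $t$ in the open set $I=\{t:V(t)\ne0\}$.

Suppose first that $\lambda_j$ vanishes on an interval. By Lemma \ref{hardy}(a), $\bq_j(t)\in\C$ for all $t$. The same holds for any other $\lambda_l$ that vanishes on an interval. For each remaining $l$, there is an interval on which $\lambda_j\lambda_l\ne0$. On that interval Lemma \ref{hardy}(b) gives $\mathbf d_l(t)=\mathbf d_j(t)\alpha^t(\sigma_3\kappa_j\kappa_l)\in\C$, and so again $\bq_l(t)\in\C$ for all $t$. The claim follows from $\alpha^t(\sigma_3)=[\mathbf d_l(t)^*,\mathbf d_l(t)]$.

If no $\lambda_j$ vanishes on an interval and $n\ge3$, then $\lambda_1\lambda_2\lambda_3\ne0$ on a dense set. The claim follows from Lemma \ref{hardy}(b), continuity, and the identity
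\[
\sigma_3=(\sigma_3\kappa_1\kappa_2)(\sigma_3\kappa_2\kappa_3)(\sigma_3\kappa_3\kappa_1).
\]

Now let $X\in\cO_b$. For $t\in I$, $X_t$ commutes with $\sigma_3$, and hence so does $\partial_tX_t=-ig[\theta^tV(t),X_t]$. But this commutator also anticommutes with $\sigma_3$, because $V(t)$ does. Thus $[\theta^tV(t),X_t]=0$ for all $t$, the case $t\notin I$ being trivial. It follows that $X_t=U(t)XU(t)^*$. As $I$ is not empty, $X$ commutes with $\sigma_3$, and $X_t=X$.

Consequently $\theta_{-k}X=\alpha_{-k}X$ stays in the finite-dimensional space $\cO_b$. This sequence tends weakly to $T_\K X$ in $L^2(\tr)$, so it converges in $\|\cdot\|_2$, and $\|X\|_2=\|T_\K X\|_2$. Hence $X\in\cS^G=\cO^\Sigma$. Finally $[V(t),X]=0$ forces $[\sigma_\pm,X]=0$, so $X$ is scalar.

(ii) Both $\eps_-(\K^{>0})$ and $\eps_+(\K^{<0})$ are $O(g)$. So, uniformly for $X$ in the unit ball of $\cO_b$, we have $\|X-T_\K X\|=O(g)$, with $T_\K X\in\cO^\Sigma$. By (\ref{weak}) and its adjoint, $[T_\K X,\sigma_\pm]\to0$ uniformly as $g\to0$. Therefore $\operatorname{dist}(X,\mathbf C)\to0$ uniformly. A nontrivial projection is at distance $\frac12$ from $\mathbf C$, so $\cO_b=\mathbf C$ for small $g\ne0$.
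\end{proof}

\begin{theorem}\label{convII}
In Model II, for every $g\neq0$, $\cO_b$ is the commutant in $\cO^\Sigma$ of the matrices $\tilde Q_a(t)$, $t\in\mathbf R$. Thus all normal states converge to one and the same time-periodic state if and only if these matrices act irreducibly on $\mathbf C^d$.
\end{theorem}

\begin{proof}
Put $\bq_a(t)=\alpha^t(Q_a(t)\kappa_{j(a)})$ and $\psi_t(h)=W_t^*\psi(h)W_t$. Whenever the integrands are integrable, which is the case for a dense set of $h$,
\begin{equation}\label{eomII}
\psi_t(h)=\psi^-(h)-2g\sum_a\int_{-\infty}^t(e^{iru}f_a,h)\,\bq_a(r)\,dr .
\end{equation}
Let $w$ be a real Schwartz function with $\hat w$ compactly supported. Let $f^a(u)$ be the basis dual to $\{\tilde f_b(u):j(b)=j(a)\}$ in the span of these vectors. It is continuous in $u$ by nondegeneracy. The vector $h\in\h_{j(a)}$ with $\tilde h=\pi^{-1}\hat wf^a$ satisfies $(e^{iru}f_b,h)=\delta_{ab}w(r)$. Hence
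\begin{equation}\label{ioII}
\psi^+(h)-\psi^-(h)=-2g\int w(r)\,\bq_a(r)\,dr .
\end{equation}
Such functions $w$ are dense in the real space $L^1(\mathbf R)$, and $\bq_a$ is bounded and continuous. So $\bq_a(t)\in\C$, and then $\psi_t(h)\in\C$ for all $h$ by (\ref{eomII}).

If $X\in\cO_b$, it follows that $X_t$ commutes with all $\psi(h)$, so that $X_t\in\cO^\Sigma$, and that it commutes with all $Q_a(t)$. Hence $X_t=U(t)XU(t)^*$, and $X$ commutes with all $\tilde Q_a(t)$. Conversely, if $X\in\cO^\Sigma$ commutes with all $\tilde Q_a(t)$, then $U(t)XU(t)^*$ solves the equation for $X_t$. So $X$ commutes with all $\psi_t(h)$, and $X\in\cO_b$ by Proposition \ref{bound}.
\end{proof}

\noindent{\it Remarks.}
\begin{itemize}
\item[(1)] Without driving, $\tau$ is arbitrary, and by Proposition \ref{bound} $\cO_b$ does not depend on it. If $\cO_b=\mathbf C$, all normal states then converge to a unique steady state. If moreover the temperatures are equal and $\mu_j=0$, the perturbed KMS state is normal and invariant, so it is the limit. Theorem \ref{convII} thus includes return to equilibrium at every nonzero coupling.
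\item[(2)] Theorem \ref{convI}(i) does not extend to $n=2$ with uninterrupted contacts. Take $\lambda_1=\lambda_2=1$, $z_1=1$ and $z_2=\sigma_3\kappa_1\kappa_2$. Then $\sigma_-\kappa_j=z_j\sigma_-\kappa_1$, and $z_2$ commutes with $\sigma_\pm\kappa_1$ and with the fields, so the model is quadratic. For large $g$, the equation
\[
e-2\omega_0+g^2\sum_j\int_0^\infty\frac{\|f_j(u)\|^2}{u-e}\,du=0
\]
has a root $e<0$. The operator $D=\sigma_-\kappa_1-ig\sum_jz_j^*c(f_j/(u-e))$ then satisfies $\alpha^t(D)=e^{-iet}D$. The $G$-average of $D^*D$ lies in $\cO_b$. It is not scalar, since its image under $T_\K$ is $\sigma_+\sigma_-$ plus a constant.
\end{itemize}

\section{Positivity of entropy production}

By Theorem \ref{main} and Lemma \ref{limits}, the Ces\`aro limit $\nu$ of $\omega\circ\alpha_k$ exists on $\A$, is $\alpha_1$-invariant, and lies in $\E_-$. We first show that it cannot distinguish past from future if $\Delta\Ent=0$.

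\begin{proposition}\label{rev}
The state $\nu$ is faithful on $\A$. If $\Delta\Ent=0$, then $\nu\in\E_+$.
\end{proposition}

\begin{proof}
On the finite-dimensional algebra $\A_b$, the faithful state $\omega$ dominates a positive multiple of $\tr$, and hence so does $\nu$. Write $\nu=\omega_\R\circ E$ with $E$ incoming, and suppose $\nu(Y)=0$ with $Y\ge0$. Replacing $Y$ by $Y+\Theta Y$, we may take $Y$ even. Then $E(Y)=0$, and (\ref{bimod}) gives $E(T_L^-Y)=0$ for finite-dimensional $L$. By Proposition \ref{dix}(a), $\nu(PY)=0$. So $\tr(Y)=\tr(PY)=0$, and $Y=0$.

Now assume $\Delta\Ent=0$. Let $B\in\R$ be an even selfadjoint polynomial in fields with test functions in the spaces $C_c^\infty((0,\infty);\B_j)$. Put $X_N=\sum_{k=1}^N\theta_{-k}(B)$. By Lemma \ref{cut}(a), $\|\alpha_N\theta_{-k}(B)-\alpha_{N-k}\Gamma_+(B)\|$ is independent of $N$ and tends to zero as $k\to\infty$. Hence
\[
N^{-1}\omega(\alpha_NX_N)\to\nu(\Gamma_+B).
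\]
Monotonicity of relative entropy, applied to the abelian algebra generated by $X_N$, gives
\[
\Ent(\omega\circ\alpha_N|\omega)\ge\lambda\,\omega(\alpha_NX_N)-\log\omega_\R(e^{\lambda X_N}).
\]
By Lemma \ref{moment} in Appendix A, we obtain $0\ge\lambda[\nu(\Gamma_+B)-\omega_\R(B)]-C\lambda^2$ for small $\lambda$ of either sign. Both states are even, so $\nu\circ\Gamma_+=\omega_\R$.

Fix $\eps<\frac12$, and put $\A'=\A(\Kp\oplus\K_0)$. The full matrix algebra $\A(\K_0)$ contains an even selfadjoint unitary $p$ that implements $\Theta$ on it. Then $\A'=\A(\K_0)\otimes\R'$, where $\R'$ is generated by the $p\psi(h)$ with $h\in\Kp$. The even parts of $\R'$ and $\R(\Kp)$ coincide. So (\ref{near}) and $\nu\circ\Gamma_+=\omega_\R$ give $\|(\nu-\omega)|_{\R'}\|\le2\eps$.

The central support $z$ of $\omega|_{\A'}$ in the bidual of $\A'$ belongs to the bidual of $\R'$. Therefore $\nu(z)\ge1-2\eps$. The state $\nu(z\,\cdot)/\nu(z)$ is within $4\eps$ of $\nu|_{\A'}$. It is normal with respect to $\omega|_{\A'}$, hence a norm limit of convex combinations of states $\omega(a^*\cdot a)$ with $a\in\A'$. These extend to $\A$. After averaging with $\Theta$, we obtain an even $\omega$-normal state $\eta$ on $\A$ with $\|(\nu-\eta)|_{\A'}\|\le5\eps$.

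By invariance of $\nu$ and Lemma \ref{cut}(b), for $\|Y\|\le1$ and large $k$,
\[
|\nu(Y)-\eta(\alpha_{-k}Y)|=|(\nu-\eta)(\alpha_{-k}Y)|\le11\eps .
\]
By Lemma \ref{limits}, $\nu$ is within $11\eps$ of the closed set $\E_+$. Let $\eps\to0$.
\end{proof}

\begin{theorem}\label{rigid}
Suppose {\rm(A1)--(A3)} hold, let $g\in\mathbf R$, and assume that $\Delta\Ent=0$.
\begin{itemize}
\item[(a)] There is a group of automorphisms $\hat\varsigma^s$ of $\C$ with $\hat\varsigma^s\Gamma_\pm=\Gamma_\pm\varsigma^s$ for both signs.
\item[(b)] If $\beta_j\ne\beta_l$, then all incoming and outgoing fields of reservoir $j$ anticommute with all those of reservoir $l$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Since $\nu\in\E_-\cap\E_+$, (\ref{kms}) and (\ref{bimod}) give
\[
\nu\big(\Gamma_\pm(B)Y\big)=\nu\big(Y\Gamma_\pm(\varsigma^iB)\big)\qquad\text{for entire $B\in\R$ and all $Y\in\A$}.
\]
For entire $B_1,\dots,B_m$ and signs $e_1,\dots,e_m$, consider
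\[
\Phi(z)=\nu\big(\Gamma_{e_1}(\varsigma^zB_1)\cdots\Gamma_{e_m}(\varsigma^zB_m)\big).
\]
Moving each factor in turn from the left end to the right end shows that $\Phi(z)=\Phi(z+i)$. The function $\Phi$ is entire and bounded on horizontal strips, so it is constant.

Let $Y$ be a linear combination of such products, and let $Y_s$ be obtained from it by applying $\varsigma^s$ to every $B_i$, with $s$ real. Then $\nu((Y_s^*Y_s)^m)=\nu((Y^*Y)^m)$ for all $m$. Since $\nu$ is faithful, taking $m$-th roots gives $\|Y_s\|=\|Y\|$. Thus $Y\mapsto Y_s$ is well defined and extends to an automorphism of $\C$.

(b) Two fields of the same sign anticommute because $\h_j\perp\h_l$. For $h\in\h_j$ and $k\in\h_l$, apply $\alpha_{-m}\hat\varsigma^s$ with $s=m\tau/\beta_l$. This gives
\[
\|\{\psi^-(h),\psi^+(k)\}\|=\|\{\psi^-(e^{iru}zh),\psi^+(z'k)\}\|,\qquad r=m\tau(\beta_j/\beta_l-1),
\]
with phases $z$ and $z'$ that depend on $m$. Let $m\to\pm\infty$ so that $r\to+\infty$. By Lemma \ref{cut}(a), $\psi^-(e^{iru}zh)-\psi(e^{iru}zh)\to0$. The vectors $e^{iru}zh$ tend weakly to zero, so $\psi(e^{iru}zh)$ asymptotically anticommutes with the compact set of odd elements $\psi^+(z'k)$. Hence the left side is zero. The roles of $j$ and $l$ can be exchanged.
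\end{proof}

\begin{theorem}[Positivity of entropy production]\label{epI}
In Model I, $\Delta\Ent>0$ in each of the following cases.
\begin{itemize}
\item[(i)] {\rm(M)} holds, $g\ne0$ is arbitrary, and either the temperatures are not all equal or some $\lambda_j$ vanishes on an interval.
\item[(ii)] {\rm(G$_j$)} and {\rm(G$_l$)} hold for two reservoirs with $\beta_j\ne\beta_l$, and $g\ne0$ is sufficiently small.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Assume $\Delta\Ent=0$, and suppose first that $\lambda_j$ vanishes on an interval. Then $\bq_j(t)\in\C$ for all $t$, by Lemma \ref{hardy}(a). Applying $\hat\varsigma^s$ to (\ref{io}) shows that
\[
y(t):=\hat\varsigma^s(\bq_j(t))-e^{is\beta_j\mu_j}\bq_j(t+\beta_js)
\]
satisfies $\int\hat\chi\,y=0$ for all $\chi\in C_c^\infty(u_0,\infty)$. For small $|s|$, $y$ vanishes on an interval, so $y\equiv0$ by (R). Taking norms gives $|\lambda_j(t)|=|\lambda_j(t+\beta_js)|$ for all $t$ and all small $|s|$. Then $\lambda_j\equiv0$, contrary to (M).

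Otherwise no $\lambda_j$ vanishes on an interval, and $\beta_j\ne\beta_l$ for some $j$ and $l$. Theorem \ref{rigid}(b) and Lemma \ref{hardy}(b) give $\lambda_j\lambda_l\equiv0$, which is again a contradiction.

(ii) If $\Delta\Ent$ vanished along a sequence of nonzero $g\to0$, then Theorem \ref{rigid}(b) and (\ref{weak}) would give $\{\sigma_+\kappa_j,\sigma_-\kappa_l\}=0$. This is false.
\end{proof}

\begin{theorem}\label{epII}
In Model II, let all $\mu_j=0$ and let $g\ne0$ be arbitrary. Then $\Delta\Ent=0$ if and only if both of the following hold.
\begin{itemize}
\item[(i)] $[\tilde Q_a(t),\tilde Q_b(t')]=0$ for all $t,t'$ whenever $\beta_a\ne\beta_b$.
\item[(ii)] There is an $M=M^*\in\cO^\Sigma$ with $e^{isM}\tilde Q_a(t)e^{-isM}=\tilde Q_a(t+\beta_as)$ for all $a,s,t$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $\tilde q_a(t)=\tilde Q_a(t)\kappa_{j(a)}$ and $\tilde W_t=U(t)^*W_t$. The propagator $\tilde W_t$ is generated by $g\tilde V(t)$, where
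\[
\tilde V=\sum_\beta\tilde V_\beta,\qquad \tilde V_\beta(t)=\sum_{a:\,\beta_a=\beta}i\tilde q_a(t)\psi(e^{itu}f_a).
\]

Assume $\Delta\Ent=0$. Let $\C_\beta$ be generated by the incoming and outgoing fields of the reservoirs at inverse temperature $\beta$. By Theorem \ref{rigid}(b), different $\C_\beta$ graded-commute. By (\ref{ioII}) and (\ref{eomII}), $\C_\beta$ contains $\bq_a(t)$ and $\psi_t(h)$ for $\beta_a=\beta$ and $h\in\h_{j(a)}$. Applying $\hat\varsigma^s$ to the same two equations gives
\[
\hat\varsigma^s(\bq_a(t))=\bq_a(t+\beta s),\qquad\hat\varsigma^s(\psi_t(h))=\psi_{t+\beta s}(e^{is\beta u}h).
\]
Thus $\mathbf V_\beta(t):=\tilde W_t^*\tilde V_\beta(t)\tilde W_t$ is an even element of $\C_\beta$, and $\hat\varsigma^s(\mathbf V_\beta(t))=\mathbf V_\beta(t+\beta s)$.

Define even unitaries $Y_\beta(t)\in\C_\beta$ by $\partial_tY_\beta=-igY_\beta\mathbf V_\beta$ and $Y_\beta(0)=1$. By uniqueness of solutions,
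\[
\tilde W_t=\prod_\beta Y_\beta(t),\qquad \hat\varsigma^s(Y_\beta(t))=Y_\beta(\beta s)^*Y_\beta(t+\beta s).
\]
Hence, for $\beta=\beta_a$,
\[
\tilde q_a(t)=\tilde W_t\bq_a(t)\tilde W_t^*=Y_\beta(t)\bq_a(t)Y_\beta(t)^*\in\C_\beta .
\]
So $\tilde q_a(t)$ and $\tilde q_b(t')$ anticommute if $\beta_a\ne\beta_b$, which is (i).

Moreover $\hat\varsigma^s$, followed by conjugation with $\prod_\beta Y_\beta(\beta s)$, maps $\tilde q_a(t)$ to $\tilde q_a(t+\beta_as)$. This defines a continuous one-parameter group of automorphisms of the finite-dimensional algebra generated by all $\tilde q_a(t)$. Such a group is implemented by $e^{isM}$ for some $M=M^*\in\cS$. It commutes with $G$, so we may average $M$ over $G$. Then $M\in\cO^\Sigma$, and (ii) follows.

Conversely, assume (i) and (ii). Then the operators $\tilde V_\beta(t)$ commute with each other at each time, and $\beta\,\partial_t\tilde V_\beta=i[M,\tilde V_\beta]-\delta_\omega(\tilde V_\beta)$. Therefore
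\[
\frac d{dt}\,\tilde W_t^*\Big(M+g\sum_\beta\beta\tilde V_\beta(t)\Big)\tilde W_t
=-g\,\tilde W_t^*\delta_\omega(\tilde V(t))\tilde W_t=-g\,\alpha^t\big(\delta_\omega(V(t))\big).
\]
The expression being differentiated is bounded in $t$. So the right side of (\ref{balance}) is bounded, and $\Delta\Ent=0$.
\end{proof}

\noindent{\it Remarks.}
\begin{itemize}
\item[(1)] Without driving, (i) implies (ii). Indeed, the evolution generated by $H^\Sigma$ is implemented on the algebra generated by $\{\tilde Q_a(t):\beta_a=\beta\}$ by a selfadjoint element $M_\beta$ of that algebra, and one takes $M=\sum_\beta\beta M_\beta$. So, for two reservoirs at different temperatures with one coupling matrix each, heat flows at any given $g\ne0$ if and only if $[e^{itH^\Sigma}Q_1e^{-itH^\Sigma},Q_2]\ne0$ for some $t$. Compare the sufficient condition of [AS] at weak coupling.
\item[(2)] For general time-dependent form factors, the smallness of $g$ in Theorems \ref{convI}(ii) and \ref{epI}(ii) cannot be dropped. Let $\omega_0>0$, and take
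\[
f_j(t)=\lambda_j(t)e^{-it(u-2\omega_0)}f_j\qquad(0\le t\le\tau).
\]
Here $f_j\in C_c^\infty((0,\infty);\B_j)$ is normalized with $f_j(2\omega_0)\ne0$. The continuous functions $\lambda_j\ge0$ have disjoint supports in $(0,\tau)$ and integral $1$. Every (G$_j$) holds, with $m=0$. However, $U(\tau)^*W_\tau$ is a product of the unitaries $e^{-igJ_j}$, where $J_j=\sigma_-\otimes b_j^*(f_j)+\sigma_+\otimes b_j(f_j)$ has spectrum $\{0,\pm1\}$. For $g\in2\pi\mathbf Z$ the evolution over one period is therefore free. Then $\sigma_3\in\cO_b$ and $\Delta\Ent=0$, whatever the temperatures.
\end{itemize}

\appendix
\section*{Appendix A. An exponential moment bound}
\setcounter{section}{1}\setcounter{theorem}{0}

\begin{lemma}\label{moment}
Let $B$ and $X_N$ be as in the proof of Proposition \ref{rev}. There are constants $C,\lambda_0>0$ such that
\[
\log\omega_\R(e^{\lambda X_N})\le N\big(\lambda\,\omega_\R(B)+C\lambda^2\big)\qquad\text{for all $N$ and all $|\lambda|\le\lambda_0$}.
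\]
\end{lemma}

\begin{proof}
In the Araki--Wyss representation, $\psi(h)=a(Jh)+a^*(Jh)$, where $Jh=\sqrt{1-\rho}\,h\oplus\sqrt\rho\,\bar h$ and $\rho=\bigoplus_j\rho_j$. The operators $a(\cdot)$ annihilate the cyclic vector $\Omega$. Let $\mathcal F$ be the family of translates $e^{ik\tau u}h$, $k\in\mathbf Z$, of the finitely many test functions $h$ in $B$, normalized so that $\|h\|\le1$. These are smooth and compactly supported in $(0,\infty)$, so
\[
\sup_{h\in\mathcal F}\sum_{h'\in\mathcal F}|\langle Jh,Jh'\rangle|<\infty .
\]

Let $p\ge1$ bound the degree of $B$. Since $B$ is even, for $h\in\mathcal F$ the commutator $[X_N,a^\#(Jh)]$ is a linear combination of products of at most $p$ operators $a^\#(Jh')$ with $h'\in\mathcal F$. The sum of the absolute values of its coefficients is at most $C_1$, uniformly in $N$ and $h$. By the Leibniz rule, the $m$-fold commutator has norm at most $(C_1p)^mm!$. Hence, for small $|\lambda|$,
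\[
\|e^{\lambda X_N/2}a(Jh)e^{-\lambda X_N/2}-a(Jh)\|\le C_2|\lambda| .
\]
The first operator annihilates the unit vector $\xi_\lambda=e^{\lambda X_N/2}\Omega/\|e^{\lambda X_N/2}\Omega\|$. So $\|a(Jh)\xi_\lambda\|\le C_2|\lambda|$ for all $h\in\mathcal F$.

After normal ordering, each term of $\theta_{-k}(B)-\omega_\R(B)$ has an annihilation operator on the right or a creation operator on the left. Therefore
\[
\Big|\frac d{d\lambda}\log\omega_\R(e^{\lambda X_N})-N\omega_\R(B)\Big|
=\big|\langle\xi_\lambda,X_N\xi_\lambda\rangle-N\omega_\R(B)\big|\le C_3N|\lambda| .
\]
Integration in $\lambda$ completes the proof.
\end{proof}

\end{document}
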